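\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmq}[theo]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\T{\mathbb T}\def\Z{\mathbb Z}\def\S{\mathbb S}
\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathcal Q}\def\A{\mathcal A}
\def\D{\mathcal D}\def\B{\mathcal B}\def\N{\mathcal N}
\def\e{\varepsilon}\def\d{\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Validity of a kinetic annihilation model]{Long-time derivation of a kinetic annihilation model from hard-sphere dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the Boltzmann equation of probabilistic ballistic annihilation from a gas of hard spheres in which each collision removes the pair with probability $\alpha$ and is elastic otherwise. For every $\alpha>1/2$ and every dimension $d\geq2$, the Boltzmann--Grad limit holds as long as the kinetic equation has a regular solution. It holds unconditionally, and uniformly for $t\in[0,\infty)$, for spatially homogeneous data with a Gaussian moment. When $d=3$ and $\alpha>7/8$, the same is true for inhomogeneous data of any size with Gaussian decay.
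\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ballistic annihilation was proposed by physicists as a simple example of a reacting gas without any conserved quantity \cite{BRL,PTD}. In its probabilistic version \cite{CDT}, hard spheres fly freely, and a colliding pair is removed with probability $\alpha$ and reflected with probability $1-\alpha$. Predictions for this gas are drawn from a Boltzmann equation. Bagland and Lods \cite{BL1} solved its homogeneous Cauchy problem and constructed a self-similar profile for small $\alpha$. Uniqueness of the profile and convergence to it, again for small $\alpha$, were obtained in \cite{BL2,ABL}.

These works take the equation for granted, and we ask here whether it describes the particles. A short-time answer in the manner of Lanford \cite{Lan,GST} would say little, since the phenomena of interest appear only after most of the gas has disappeared. Long-time results are available at the two ends of the range of $\alpha$. For $\alpha=1$, where there is no gain term, they are due to Matthies and Theil \cite{MT1,MT2}. For $\alpha=0$, after the near-vacuum result \cite{IP}, Deng, Hani and Ma \cite{DHM1,DHM2} proved validity on any interval on which a regular solution is assumed to exist; see \cite{DJW,Hua} for extensions. For $0<\alpha<1$, Nota, Winter and Lods \cite{NWL} derived the linear equation from a Rayleigh gas. Lods, Nota and Pezzotti \cite{LNP} derived the nonlinear homogeneous equation from a Kac process with bounded collision rates, and left the hard-sphere kernel open even in that setting.

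The present paper derives the nonlinear equation from the mechanical system, for long times, whenever $\alpha>1/2$. As far as we know, this is the first such result for any $\alpha\in(0,1)$. For $d=3$ and $\alpha>7/8$ it applies to large inhomogeneous data with no hypothesis on the solution, a statement which is not known for the elastic gas. The proof uses neither cumulant expansions nor estimates on multiple recollisions.

\subsection{The kinetic equation}
Let $d\geq 2$, $\T^d=\R^d/\Z^d$, $\Omega=\T^d\times\R^d$ and $\beta=1-\alpha$. The equation is
\begin{equation}\label{BE}
\partial_tf+v\cdot\nabla_xf=\beta\,\Q_+(f,f)-\Q_-(f,f),\qquad f(0)=f_0,
\end{equation}
where $\Q_-(g,h)=g\,L(h)$, $L(h)(v)=\int_{\R^d}|v-v_*|h(v_*)\,\d v_*$ and
$$\Q_+(g,h)(v)=\frac1{\kappa_d}\int_{\R^d\times\S^{d-1}}\big((v_*-v)\cdot\omega\big)_+\,g(v')h(v_*')\,\d v_*\d\omega .$$
Here $v'=v+((v_*-v)\cdot\omega)\omega$ and $v'_*=v+v_*-v'$, and $\kappa_d$ is defined by $\int(u\cdot\omega)_+\d\omega=\kappa_d|u|$. For solutions independent of $x$, this is the equation of \cite{BL1} with the hard-sphere kernel. We write $\jb v=\sqrt{1+|v|^2}$.

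\begin{defi}
A \emph{regular solution} on $[0,T]$ is a measurable function $f$ such that
\begin{equation}\label{reg}
0\leq f(t,x,v)\leq G(v),\qquad \int_{\R^d}G(v)e^{a\jb v^2}\d v<\infty
\end{equation}
for some $G$ and some $a>0$, and such that, for every $t$ and a.e.\ $(x,v)$,
\begin{equation}\label{mild}
f(t,x,v)=f_0(x-tv,v)\,e^{-\int_0^tL(f)}+\beta\int_0^te^{-\int_s^tL(f)}\,\Q_+(f,f)\,\d s .
\end{equation}
The time integrals are taken along the characteristic $s\mapsto(s,x-(t-s)v,v)$.
\end{defi}

After a change on a null set, we may assume that $f_0\leq G$ everywhere.

\subsection{The particle system}
The spheres have diameter $\e<1/4$, and we set $\mu=(\kappa_d\e^{d-1})^{-1}$. A finite subset of $\Omega$ is \emph{admissible} if its positions are at mutual distance larger than $\e$. The initial configuration $X$ is the usual grand canonical one: a Poisson process of intensity $\mu f_0$, conditioned to be admissible.

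Particles move freely until two of them reach distance $\e$. A fresh coin is then tossed. With probability $\alpha$ both particles are removed, and otherwise they are reflected elastically. Trajectories are taken left-continuous. The correlation functions $f_p^\e$ are defined by
$$\int_{\Omega^p}\varphi\,f^\e_p(t)=\mu^{-p}\,\E\sum\varphi\big(z_{i_1}(t),\dots,z_{i_p}(t)\big),$$
where the sum runs over ordered $p$-tuples of distinct particles alive at time $t$.

The \emph{depth} of a collision is one plus the largest depth of an earlier collision of either participant; it equals one if there is no such collision. Given $T$, let $\N_k$ be the set of particles which take part in a collision of depth larger than $k$ during $[0,T]$, and let
$$\eta_k=\limsup_{\e\to0}\mu^{-1}\,\E|\N_k| .$$

\subsection{Notations}
We write $z=(x,v)$ and $s\wedge t=\min(s,t)$. For two vectors, $y\wedge u$ is the exterior product. The set of ordered $n$-tuples of distinct points of $X$ is denoted by $X^{(n)}$. We shall often use $|v-v_*|\leq\jb v\jb{v_*}$. Constants $C$ never depend on $\e$.

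\subsection{Strategy and main results}
Lanford's argument cannot be restarted from the correlation functions at a positive time. We work instead with the probability that a prescribed collision history, going back to time zero, has remained undisturbed up to time $\tau$. The proof has three steps.
\begin{enumerate}
\item If collisions of large depth are rare, these probabilities solve a closed linear hierarchy in the limit $\e\to0$.
\item They are \emph{nonincreasing} in $\tau$. Convergence at time $\tau_0$ therefore supplies the a priori bound needed for uniqueness on $[\tau_0,\tau_0+\delta]$, with $\delta$ depending only on \eqref{reg}.
\item A collision leaves $2\beta$ particles on average. If $2\beta<1$, collisions of large depth are rare, however the particles are correlated.
\end{enumerate}
The first two steps occupy Sections \ref{sec:hier} and \ref{sec:chaos}. They give a criterion valid for all $\alpha$, the elastic case included.

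\begin{theo}\label{theo:crit}
Let $\alpha\in[0,1]$, and let $f$ be a regular solution on $[0,T]$. If $\eta_k\to0$ as $k\to\infty$, then
\begin{equation}\label{chaos}
\lim_{\e\to0}\ \sup_{0\leq t\leq T}\big\|f_p^\e(t)-f(t)^{\otimes p}\big\|_{L^1(\Omega^p)}=0\qquad\text{for all }p\geq1 .
\end{equation}
\end{theo}

The third step is carried out in Section \ref{sec:part}.

\begin{prop}\label{prop:depth}
If $\alpha>1/2$, then $\eta_k\leq\|f_0\|_{L^1}(2\beta)^k/(1-2\beta)$ for every $T$.
\end{prop}

It remains to find regular solutions. In Section \ref{sec:global} we construct them for all times under either of the following assumptions on $f_0\geq0$:
\begin{enumerate}[(H1)]
\item $f_0$ is independent of $x$, and $\int f_0\,e^{a\jb v^2}\d v<\infty$ for some $a>0$;
\item $d=3$, $\alpha>7/8$, and $f_0(x,v)\leq Me^{-a\jb v^2}$ for some $M,a>0$.
\end{enumerate}
This leads to our main result.

\begin{theo}\label{theo:main}
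Let $d\geq2$ and $\alpha\in(1/2,1]$.
\begin{enumerate}[(i)]
\item If \eqref{BE} has a regular solution $f$ on $[0,T]$, then \eqref{chaos} holds.
\item Under \emph{(H1)} or \emph{(H2)}, there is a unique solution $f$ which is regular on every bounded interval, and
$$\lim_{\e\to0}\ \sup_{t\geq0}\big\|f_p^\e(t)-f(t)^{\otimes p}\big\|_{L^1(\Omega^p)}=0\qquad\text{for all }p\geq1 .$$
\end{enumerate}
\end{theo}

\begin{rmq}
The cases $p=1,2$ give a law of large numbers. For bounded $\varphi$, the sum $\mu^{-1}\sum_i\varphi(z_i(t))$ converges to $\int\varphi f(t)$ in mean square, uniformly in $t$.
\end{rmq}

Several of our tools are borrowed. The pseudo-trajectories are Lanford's. Probabilities of collision trees are the unknowns in \cite{MT1,MT2}, and their link with Wild sums is studied in \cite{APST,PS}. Integration over translations of clusters is used as in \cite{BGSS}. Time layers whose length is set by the Boltzmann solution appear in \cite{DHM1}.

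\section{Estimates on the particle system}\label{sec:part}

\subsection{Construction}
We attach to each pair of particles a sequence of independent coins, the $m$-th of which decides the $m$-th collision of that pair.

By Alexander's theorem \cite{Al,GST}, the elastic flow of $N$ spheres is globally defined for almost every admissible state and preserves Lebesgue measure. Its collisions are binary, non-grazing, at distinct times, and locally finite in number. With annihilation and fixed coins, we argue by induction on $N$. Consider the initial states for which the first annihilation concerns a given pair and is the first collision after a given rational time. From that time on, the other particles form an autonomous system of $N-2$ spheres, and a null set of their states has a null preimage. So the dynamics is almost surely well defined, its collisions have the same properties, and $f_p^\e(t)\in L^1$.

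The definition of $X$ gives at once the Mecke formula (see \cite{NZ}): for $\Phi\geq0$,
\begin{equation}\label{mecke}
\E\sum_{Z\in X^{(n)}}\Phi(Z,X)=\mu^n\int_{\Omega^n}f_0^{\otimes n}(Z)\,\E\big[\Phi(Z,X\cup Z)\mathbf 1_{X\cup Z\text{ admissible}}\big]\d Z .
\end{equation}
The function $\Phi$ may depend on the coins, the new pairs receiving independent ones. In particular $\E|X|\leq\mu\|f_0\|_{L^1}$ and $\E|X|^n\leq C_n\mu^n$.

\subsection{Depth of collisions}

\begin{proof}[Proof of Proposition \ref{prop:depth}]
Let $N_m$ be the number of collisions of depth $m$. Then $N_1\leq|X|/2$. A collision of depth $m+1$ is the next collision of one of the two particles leaving an elastic collision of depth $m$. The depth of a collision is known before its coin is tossed, so $\E N_{m+1}\leq2\beta\,\E N_m$. We conclude from $|\N_k|\leq2\sum_{m>k}N_m$.
\end{proof}

Take $p$ particles alive at time $t$. Their \emph{history} is the smallest set of collisions which contains all their collisions before $t$ and, along with any collision, all earlier collisions of its two participants. The particles \emph{involved} are the $p$ given ones and all these participants. The history defines a multigraph on them with at most $p$ components.

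A history with $m$ collisions is \emph{simple} if it involves $p+m$ particles. Read backwards, each of its collisions then brings in exactly one new particle. If none of the $p$ particles has had a collision of depth larger than $k$ before $t$, then $m\leq p(2^k-1)$, and at most $p2^k$ particles are involved.

\subsection{Contact estimates}
A \emph{scenario} $\ell$ on $n$ particles is a list of $m$ pairs of distinct indices, called contacts, each marked as real or virtual. It defines a multigraph on $\{1,\dots,n\}$.

Given an initial state $Z\in\Omega^n$ and times $0<t_1<\dots<t_m\leq T$, let the particles move freely, ignoring overlaps, except that the $l$-th pair is reflected at time $t_l$ if it is real. The times form a \emph{realization} of $\ell$ if, for each $l$, the $l$-th pair is at distance $\e$ at time $t_l$, with strictly incoming velocities. Let $m^\e_\ell(Z)$ be the number of realizations, and let $V\in\R^{dn}$ be the velocity part of $Z$. The \emph{rank} of a multigraph is its number of vertices minus its number of components.

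\begin{lem}\label{lem:geo}
Let $J\subset\{1,\dots,n\}$, and let $r$ be the rank of the graph of $\ell$ after the vertices of $J$ have been identified.
\begin{enumerate}[(a)]
\item Uniformly in $(x_j)_{j\in J}$, one has $\int m_\ell^\e(Z)\prod_{i\notin J}\d x_i\leq C\jb V^m\e^{(d-1)r}$.
\item If $J=\emptyset$ and $m>r$, this integral is $o(\e^{(d-1)r})$ for almost every $V$.
\end{enumerate}
\end{lem}

\begin{proof}
All speeds are at most $|V|$. Call a contact \emph{binding} if it joins two components of the graph of the previous contacts (with $J$ identified), and \emph{closing} otherwise. There are $r$ binding contacts.

We treat the contacts in order. At each stage, the remaining position variables are one translation $y\in\T^d$ for each component not meeting $J$. These translations affect neither the previous contacts nor the velocities. For a binding contact $(i,j)$, at least one of the two components carries such a variable $y$. It is determined by the contact time $t$ and by $\omega=(x_j-x_i)/\e$, and the area formula replaces $\int\d y\sum_{t}$ by
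$$\e^{d-1}\int\big((v_i-v_j)\cdot\omega\big)_+\,\d t\,\d\omega .$$
For a closing contact there are at most $C\jb V$ possible times. This proves (a).

For (b), let $(i,j)$ be the first closing contact. Let $\mathbf t,\boldsymbol\omega$ be the parameters of the previous contacts, which form a forest. By dominated convergence, it suffices to show that for almost every $(V,\mathbf t,\boldsymbol\omega)$ the closing contact is impossible when $\e$ is small.

Lift the motion to $\R^d$ in such a way that the previous contacts are contacts in $\R^d$. After the last of them,
$$x_i(t)-x_j(t)=Y+tu+O(\e),$$
where $Y$ and $u$ are polynomial in $(V,\mathbf t,\boldsymbol\omega)$, linear in $V$, and independent of $\e$. A contact requires $|x_i(t)-x_j(t)-\xi|=\e$ for one of finitely many $\xi\in\Z^d$. This is impossible for small $\e$ if $(Y-\xi)\wedge u\neq0$. A polynomial on a product of Euclidean spaces and spheres $\S^{d-1}$ vanishes either identically or on a null set. So we need only find one point at which $(Y-\xi)\wedge u\neq0$, and we may disregard the incoming conditions in doing so.

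If $\xi\neq0$, the part of degree one in $V$ is $-\xi\wedge u$. It is not identically zero: reflections act orthogonally on $V$, so that $V\mapsto u$ is onto.

Let $\xi=0$. Choosing $\omega$ orthogonal to the relative velocity suppresses a deflection, while choosing it parallel exchanges the two velocities. There are three cases.

\emph{The path $i=i_0,i_1,\dots,i_q=j$ in the forest has length $q\geq2$.} Let $t'_1,\dots,t'_q$ be its contact times, and suppress all deflections. Then $Y+tu=\sum_l(t-t'_l)e_l$, where the vectors $e_l=v_{i_{l-1}}-v_{i_l}$ are arbitrary. Taking $e_l=0$ for $l>2$ gives $Y\wedge u=(t_2'-t_1')\,e_1\wedge e_2\not\equiv0$.

\emph{The particles $i,j$ had a contact at time $t'$, and one of them, say $i$, had a real contact at a time $t''>t'$.} The partner $i'$ in the latter contact differs from $j$. Exchange the velocities there and suppress all other deflections. Then $Y+tu=(t-t'')(v_{i'}-v_i)+(t-t')(v_i-v_j)$, and again $Y\wedge u\not\equiv0$.

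\emph{The particles $i,j$ had a contact at time $t'$, and neither had a later real contact.} Then $|x_i(t)-x_j(t)|^2$ is convex for $t\geq t'$ and equals $\e^2$ at $t'$. No later incoming contact with $\xi=0$ can occur, whatever $\e$.
\end{proof}

Call a scenario on $n$ particles \emph{$p$-redundant} if its graph has at most $p$ components and more than $n-p$ edges. Let $m^\e_{n,p}$ be the sum of $m_\ell^\e$ over the scenarios on $n$ particles whose graph is a forest with $p$ components.

\begin{cor}\label{cor:geo}
Assume that $f_0\leq G$, with $G$ as in \eqref{reg}.
\begin{enumerate}[(a)]
\item If $\ell$ is $p$-redundant, then $\E\sum_{Z\in X^{(n)}}m_\ell^\e(Z)=o(\mu^p)$.
\item For $z\in X$, let $Y_z$ be the sum of $m^\e_{n,p}(Z)$ over the $Z\in X^{(n)}$ which contain $z$. Then $\E\sum_{z\in X}Y_z^2\leq C_n\mu^{2p-1}$.
\end{enumerate}
\end{cor}

\begin{proof}
In (a), either the rank exceeds $n-p$, or it equals $n-p$ and Lemma \ref{lem:geo}(b) applies. We conclude by \eqref{mecke} and dominated convergence.

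For (b), we have $\sum_zY_z^2\leq n\sum m^\e_{n,p}(Z)m^\e_{n,p}(Z')$, the sum being over the tuples $Z,Z'$ which share a point. Fix the pattern of coincidences, and let $q$ be the number of points of $Z'$ outside $Z$. Once the shared points are identified, a graph counted by $m^\e_{n,p}(Z')$ has $q+1$ vertices and at most $p$ components. Use \eqref{mecke}, and apply Lemma \ref{lem:geo}(a) first to the $q$ new positions and then to those of $Z$. This gives the bound
$$C\mu^{n+q}\,\e^{(d-1)(q+1-p)}\,\e^{(d-1)(n-p)}\leq C\mu^{2p-1}.\qedhere$$
\end{proof}

\section{A hierarchy for collision histories}\label{sec:hier}

In this section and the next, we fix $p\geq1$ and a regular solution $f$ on $[0,T]$.

\subsection{Trees and diagrams}
Let $\e\geq0$. Take $p$ \emph{roots} $Z_p\in\Omega^p$ at a time $t$, and a list of \emph{adjunctions}
$$(s_m,i_m,\omega_m,v_m)_{p<m\leq n},\qquad t>s_{p+1}>\dots>s_n>0,\quad 1\leq i_m<m .$$
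Set $s_i=t$ for $i\leq p$. The \emph{pseudo-trajectory} is built backwards from time $t$, with free motion between adjunctions and overlaps ignored. At time $s_m$, particle $m$ is added at $x_{i_m}(s_m)+\e\omega_m$ with velocity $v_m$. Let $b_m=(v_m-v_{i_m}(s_m^+))\cdot\omega_m$.
\begin{itemize}
\item If $b_m>0$, the adjunction is \emph{real}: the two velocities are replaced by their pre-collisional values.
\item If $b_m<0$, it is \emph{virtual}: the velocities are left unchanged.
\end{itemize}
Particle $i$ is said to be \emph{present} during $[0,s_i]$. Velocities do not depend on $\e$. We equip the lists with the measure
$$\d\nu=\beta^{n_+}\prod_{m>p}\kappa_d^{-1}|b_m|\,\d s_m\d\omega_m\d v_m ,$$
summed over $n$ and the $i_m$, where $n_+$ is the number of real adjunctions. Let $Z^\e\in\Omega^n$ be the state reached at time $0$, and let $w^\e=f_0^{\otimes n}(Z^\e)$. Along the pseudo-trajectory with $\e=0$, set
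$$\Lambda_\tau=\sum_{i\leq n}\int_0^{\tau\wedge s_i}L(f)(s,x_i(s),v_i(s))\,\d s .$$

A \emph{tree} $\gamma\in\mathcal T(t,z)$ is a list with a single root $z$ at time $t$ and only real adjunctions. A \emph{diagram} $D$ consists of $p$ roots at time $T$ and an arbitrary list. The set $\D_n$ of diagrams with $n$ particles carries the measure $\d Z_p\,\d\nu$, still denoted by $\nu$. We let $\tau(D)$ be the smallest time of a virtual adjunction, and $\tau(D)=T$ if there is none.

Under $\nu$, each position $x_i(s)$ is uniformly distributed on $\T^d$. Statements valid for almost every $(s,x,v)$ may therefore be used along almost every diagram.

For $\e>0$ and $\Phi\geq0$, we have the classical change of variables
\begin{equation}\label{jac}
\int_{\D_n}\Phi\,\d\nu=\mu^{n-p}\int_{\Omega^n}\ \sum_{D:\,Z^\e(D)=Z}\beta^{n_+(D)}\Phi(D)\,\d Z .
\end{equation}
To check it, continue each particle freely from $s_i$ to $T$. The state at time $T$ is a triangular function of the parameters, with Jacobian $\prod\e^{d-1}|b_m|$. The map from that state to $Z^\e$ is locally a composition of free flows and two-body flows, which preserve volume. The area formula then gives \eqref{jac}.

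A diagram is determined by $Z^\e(D)$, a forest scenario and a realization of it. The sum in \eqref{jac} thus has at most $m^\e_{n,p}(Z)$ terms. By Lemma \ref{lem:geo}(a), the function $w^*=\prod_iG(v_i(0))$, which dominates every $w^\e$, belongs to $L^1(\D_n)$.

\subsection{The limit hierarchy}
We first recall the Wild representation of $f$:
\begin{equation}\label{wild}
f(t,z)=\int_{\mathcal T(t,z)}w^0(\gamma)\,e^{-\Lambda_t(\gamma)}\,\d\nu(\gamma).
\end{equation}
Call $W$ the right-hand side, and split each tree at its latest adjunction. This shows that $W$ is the minimal nonnegative solution of \eqref{mild} with $\Q_+(W,W)$ in place of $\Q_+(f,f)$ and with $L(f)$ unchanged. Hence $W\leq f$ and, in the notation of Appendix \ref{app},
$$0\leq f-W\leq\B_+(f-W,f)+\B_+(W,f-W).$$
Lemma \ref{lem:bil} gives $W=f$ on successive intervals of a fixed length, which proves \eqref{wild}.

Fix $0\leq\tau_0\leq\tau_1\leq T$, and let $\sigma(D)=\tau_1\wedge\tau(D)$. An \emph{extension} of $D$ is obtained by adding a virtual adjunction $(s,i,\omega,v_*)$ with $\tau_0\leq s<\sigma(D)$ and $s<s_i$, together with a tree $\gamma$ rooted at the new particle. We denote it by $D\oplus\gamma$, after relabelling. The motion of the particles of $D$ is not altered. Define
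$$\A U(D)=\int_{\tau_0}^{\sigma(D)}\d s\sum_{i:\,s_i>s}\int\frac{\big((v_i(s)-v_*)\cdot\omega\big)_+}{\kappa_d}\,\d v_*\d\omega\int U(D\oplus\gamma)\,\d\nu(\gamma),$$
with $\A U(D)=0$ if $\sigma(D)\leq\tau_0$. Let $\A_K$ be the same operator restricted to trees with at most $K$ particles. Neither operator depends on $\e$.

One recovers $D$ from $D\oplus\gamma$ by deleting the earliest virtual adjunction and its tree, and $\nu$ factorizes accordingly. Thus $\A$ respects equality almost everywhere, and
\begin{equation}\label{bounded}
\|\A_KU\|_{L^1(\D_n)}\leq\sum_{m=1}^{K}\|U\|_{L^1(\D_{n+m})} .
\end{equation}

Set $U^0_\tau(D)=w^0(D)\exp(-\Lambda_{\tau\wedge\tau(D)}(D))$. Differentiating in $\tau$ and inserting \eqref{wild} into $L(f)$, we obtain
\begin{equation}\label{hier0}
U^0_{\tau_0}-U^0_{\tau_1}=\A U^0_{\tau_1}.
\end{equation}

\subsection{The particle hierarchy}
Let $\e>0$. Given $D$, add the particles $Z^\e(D)$ to $X$. For each real adjunction $m$, set the first coin of the pair $\{i_m,m\}$ to ``elastic''. Call $\P_D$ the resulting law.

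If $X\cup Z^\e(D)$ is admissible, we run the \emph{true} dynamics; by \eqref{jac} it is almost surely defined for almost every $D$. Let $\theta$ be the first time at which a present particle of $D$ has a collision other than the real adjunctions of $D$. Up to time $\theta$, the present particles follow the pseudo-trajectory. Nothing is required of particle $i$ after time $s_i$. Set
$$U^\e_\tau(D)=w^\e(D)\ \P_D\big(X\cup Z^\e(D)\text{ is admissible and }\theta\geq\tau\wedge\tau(D)\big).$$
This function is nonincreasing in $\tau$ and bounded by $w^*$.

\begin{prop}\label{prop:hier}
For every $k$,
$$U^\e_{\tau_0}-U^\e_{\tau_1}=\A_{2^k}U^\e_{\tau_1}+R_k^\e,\qquad\limsup_{\e\to0}\|R^\e_k\|_{L^1(\D_n)}\leq C_n\sqrt{\eta_k},$$
where $C_n$ does not depend on $k$.
\end{prop}

\begin{proof}
The left-hand side is $w^\e(D)$ times the probability that the configuration is admissible and that $\tau_0\leq\theta<\sigma(D)$. On this event, a present particle $i$ collides at time $\theta$ with some particle $j$. We distinguish three cases.

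\emph{Case 1: the history of $j$ at time $\theta$ is simple and involves at most $2^k$ particles, none of which belongs to $D$.} This history is a tree $\gamma$. Together with the collision at time $s=\theta$, it determines an extension $D\oplus\gamma$ and an ordered tuple of points of $X$. The coins of the adjunctions of $\gamma$ are elastic, and the time $\theta$ attached to $D\oplus\gamma$ is at least $s$. Conversely, if a tuple and an extension with at most $2^k$ new particles have these two properties, then Case 1 occurs with this very extension.

The indicator of Case 1 is therefore a sum over tuples and extensions. Apply \eqref{mecke} to the tuple, and then the change of variables behind \eqref{jac} to the new particles, $D$ being fixed. The coins produce the power of $\beta$ in $\d\nu(\gamma)$, and the contribution of Case 1 is exactly $\A_{2^k}U^\e_{\tau_1}(D)$.

The other two cases make up $R_k^\e$. For any event $\mathcal E$ which may depend on $D$ and includes admissibility, \eqref{jac} and \eqref{mecke} give
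\begin{equation}\label{back}
\int_{\D_n}w^\e(D)\,\P_D(\mathcal E)\,\d\nu\leq\mu^{-p}\,\E\sum_{Z\in X^{(n)}}\ \sum_{D:\,Z^\e(D)=Z}\mathbf 1_{\mathcal E}.
\end{equation}
On the right, $\mathcal E$ refers to the original gas.

\emph{Case 2: Case 1 fails, and the collision at time $\theta$ has depth larger than $k$.} Then $Z$ contains a particle of $\N_k$. By Corollary \ref{cor:geo}(b), the right-hand side of \eqref{back} is at most
$$\mu^{-p}\,\E\sum_{z\in\N_k}Y_z\leq\mu^{-p}\big(\E|\N_k|\big)^{1/2}\Big(\E\sum_{z\in X}Y_z^2\Big)^{1/2}\leq C_n\big(\mu^{-1}\E|\N_k|\big)^{1/2}.$$

\emph{Case 3: Case 1 fails, and this depth is at most $k$.} The history $\mathcal H$ of $j$ has fewer than $2^k$ collisions. So either it is not simple, or it involves a particle of $D$, possibly $j$ itself. Let $q\leq2^k$ be the number of involved particles outside $D$. On the resulting $n+q$ particles, list in chronological order
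\begin{itemize}
\item the adjunctions of $D$, real or virtual;
\item the collisions of $\mathcal H$ which are not among them, as real contacts;
\item the collision at time $\theta$, as a virtual contact.
\end{itemize}
This scenario is realized. Indeed, the contacts of the second kind concern no present particle of $D$, and the third deflects nobody, so the pseudo-trajectory of $D$ is unchanged. Moreover, the listed contacts before $\theta$ are true collisions, and $\mathcal H$ contains every collision needed to reproduce its own collisions and the state of $j$ at time $\theta$.

The graph of the scenario has at most $p$ components. If $\mathcal H$ involves no particle of $D$, it is not simple, so it has at least $q$ edges. Otherwise it connects the $q$ new particles to $D$, so at least $q$ of its edges have a new endpoint. Adding the $n-p$ adjunctions and the collision at time $\theta$, we find more than $n+q-p$ edges. The scenario is thus $p$-redundant.

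For fixed $n$ and $k$ there are finitely many such scenarios, and each realization arises from boundedly many diagrams $D$. By Corollary \ref{cor:geo}(a), the right-hand side of \eqref{back} tends to zero.
\end{proof}

\section{Propagation of chaos}\label{sec:chaos}

Uniqueness for the limit hierarchy will follow from a supersolution. The time step below does not depend on $\tau_0$.

\begin{lem}\label{lem:super}
There is $\delta>0$, depending only on $d$, $a$ and $G$, such that if $\tau_1-\tau_0\leq\delta$, then some finite function $H\geq U^0_{\tau_0}$ satisfies $\A H\leq H/2$ almost everywhere.
\end{lem}

\begin{proof}
For a diagram or a tree, let $E=\sum_{i:\,s_i>\tau_0}\jb{v_i(\tau_0)}^2$. For $s>\tau_0$, set
$$\Gamma(s,z)=\int_{\mathcal T(s,z)}w^0(\gamma)\,e^{-\Lambda_{\tau_0}(\gamma)}\,e^{aE(\gamma)/2}\,\d\nu(\gamma).$$
Cut the trees at time $\tau_0$, and apply \eqref{wild} to each particle present at that time. We see that $\Gamma$ is the increasing limit of the Picard iterates for
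$$\partial_s\Gamma+v\cdot\nabla_x\Gamma=\beta\,\Q_+(\Gamma,\Gamma),\qquad\Gamma(\tau_0)=f(\tau_0)\,e^{a\jb v^2/2}.$$
Let $M=\int Ge^{a\jb v^2}\d v$, and use Lemma \ref{lem:bil} with $q=1$, $b=a/2$ and $\lambda=4C_bM$. All the iterates have norm at most $2M$. Hence there are $\delta_1,K_1>0$, depending only on $d$, $a$ and $M$, such that
$$\int\jb v\,\Gamma(s,x,v)\,\d v\leq K_1\qquad\text{for a.e. }(s,x)\text{ with }\tau_0<s\leq\tau_0+\delta_1 .$$
Take $\delta=\min(\delta_1,a/(4K_1))$ and
$$H(D)=U^0_{\tau_0}(D)\exp\big(2K_1(\sigma(D)-\tau_0)_+E(D)\big).$$
For an extension at time $s$, we have $\sigma(D\oplus\gamma)=s$ and $E(D\oplus\gamma)=E(D)+E(\gamma)$, and $2K_1(s-\tau_0)\leq a/2$. Conservation of energy gives $\sum_{i:\,s_i>s}\jb{v_i(s)}\leq E(D)$. Therefore, if $\sigma(D)>\tau_0$,
$$\A H(D)\leq U^0_{\tau_0}(D)\int_{\tau_0}^{\sigma(D)}K_1E(D)\,e^{2K_1(s-\tau_0)E(D)}\,\d s\leq\tfrac12H(D).\qedhere$$
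\end{proof}

\begin{prop}\label{prop:conv}
Assume that $\eta_k\to0$, and let $\Delta^\e_\tau=|U^\e_\tau-U^0_\tau|$. Then $\|\Delta^\e_\tau\|_{L^1(\D_n)}\to0$ for every $n$, uniformly in $\tau\in[0,T]$.
\end{prop}

\begin{proof}
\emph{Initial time.} The positions in $Z^\e(D)$ and $Z^0(D)$ differ by shifts of size $O(\e)$ which do not depend on the positions of the roots. Integrate over a common translation of the roots. Continuity of translations in $L^1(\T^d)$ and domination by $w^*$ give $w^\e\to w^0$ in $L^1(\D_n)$.

The positions in $Z^0(D)$ are distinct for almost every $D$. Indeed, once the $i_m$ and the types of the adjunctions are fixed, $x_j(0)-x_i(0)$ is a polynomial in the parameters. For $i<j$ it is not constant: when all deflections are suppressed, it equals $-s_jv_j$ plus a term independent of $v_j$.

Finally, by \eqref{mecke}, the probability that $X$ has a point within distance $\e$ of a given position is $O(\mu\e^d)=O(\e)$. The probability of admissibility thus tends to one, and $\Delta_0^\e\to0$ in every $L^1(\D_n)$.

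\emph{Induction.} Assume that $\Delta^\e_{\tau_0}\to0$ in every $L^1(\D_n)$, and let $\tau_1-\tau_0\leq\delta$. Since $\Delta^\e_{\tau_1}\leq w^*$, any sequence $\e\to0$ has a subsequence along which $\Delta^\e_{\tau_1}$ converges weakly, in every $L^1(\D_n)$, to some $\Delta\geq0$. Monotonicity in $\tau$ gives
$$\Delta^\e_{\tau_1}\leq\max(U^\e_{\tau_0},U^0_{\tau_0})\leq U^0_{\tau_0}+\Delta^\e_{\tau_0},$$
so that $\Delta\leq U^0_{\tau_0}\leq H$. On the other hand, by \eqref{hier0} and Proposition \ref{prop:hier},
$$\Delta^\e_{\tau_1}\leq\Delta^\e_{\tau_0}+\A_{2^k}\Delta^\e_{\tau_1}+|R_k^\e|+(\A-\A_{2^k})U^0_{\tau_1}.$$
Integrate over a measurable subset of $\D_n$. Let $\e\to0$, using \eqref{bounded}, and then let $k\to\infty$. The last term disappears because $\A U^0_{\tau_1}\leq w^*$. We obtain $\Delta\leq\A\Delta$.

Lemma \ref{lem:super} now gives $\Delta\leq2^{-m}H$ for all $m$, so $\Delta=0$. Since $\Delta^\e_{\tau_1}\geq0$, the convergence is strong. Every $\tau\leq T$ is reached in finitely many steps.

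\emph{Uniformity.} For $\tau'\leq\tau\leq\tau''$, monotonicity gives
$$\Delta^\e_\tau\leq\Delta^\e_{\tau'}+\Delta^\e_{\tau''}+U^0_{\tau'}-U^0_{\tau''}.$$
As $\tau\mapsto U^0_\tau$ is continuous in $L^1(\D_n)$, a fine subdivision of $[0,T]$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:crit}]
Let $\e\geq0$, $t\leq T$ and $Z_p\in\Omega^p$. Consider the diagrams with at most $p2^k$ particles whose adjunctions are all real and earlier than $t$, and whose roots are obtained from $Z_p$ by free motion from $t$ to $T$. Let $F_k^\e(t,Z_p)$ be the integral of $U_t^\e$ over their lists. By Proposition \ref{prop:conv}, $F_k^\e(t)\to F_k^0(t)$ in $L^1(\Omega^p)$, uniformly in $t$.

By \eqref{wild}, $F_k^0(t)$ increases to $f(t)^{\otimes p}$ as $k\to\infty$. The integrals of these functions are continuous in $t$. By Dini's theorem, the convergence in $L^1$ is uniform on $[0,T]$.

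For $\e>0$, formulas \eqref{mecke} and \eqref{jac} show that $F_k^\e(t)$ is the contribution to $f_p^\e(t)$ of the $p$-tuples whose history is simple and involves at most $p2^k$ particles. Any other tuple either contains a particle of $\N_k$, or has a history which realizes one of finitely many $p$-redundant scenarios. Hence, uniformly in $t$,
$$\|f_p^\e(t)-F_k^\e(t)\|_{L^1}\leq p\mu^{-p}\,\E\big[|\N_k|\,|X|^{p-1}\big]+o(1)\leq C_p\sqrt{\eta_k}+o(1).$$
In the last step we used $|\N_k|\leq|\N_k|^{1/2}|X|^{1/2}$ and the Cauchy--Schwarz inequality. It remains to let $\e\to0$ and then $k\to\infty$.
\end{proof}

Together with Proposition \ref{prop:depth}, this proves Theorem \ref{theo:main}(i). It also shows that regular solutions are unique when $\alpha>1/2$.

\section{Global solutions and uniform in time convergence}\label{sec:global}

We now prove Theorem \ref{theo:main}(ii), for $f_0\not\equiv0$. Fix $T$, and let $f$ be a solution on $[0,T']$, $T'\leq T$, obtained by finitely many applications of Lemma \ref{lem:local}. We take $q=1$ under (H1) and $q=\infty$ under (H2). We shall bound $\|\sup_xf(t)e^{b\jb v^2}\|_{L^q}$, with $b>0$ and the bound independent of $T'$. The local solution can then be continued up to $T$.

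For $N\geq1$, let $\phi(v)=\min(\jb v^2,N\jb v)$. This is a concave increasing function of $\jb v^2$ which vanishes at zero, so $\phi(v)\leq\phi(v')+\phi(v'_*)$. For a smooth positive function $c(t)$, the function $g=fe^{c(t)\phi}$ therefore satisfies
\begin{equation}\label{eqg}
\partial_tg+v\cdot\nabla_xg\leq\beta\,\Q_+(g,g)-g\,L(f)+\dot c\,\phi\,g .
\end{equation}
Since $\phi$ grows linearly, all the quantities below are finite and continuous in time. The estimates will not depend on $N$, and we let $N\to\infty$ at the end.

\subsection{Homogeneous data}
Assume (H1). Set
$$m=\int f_0\jb v^4e^{a\jb v^2/2}\d v,\qquad M_1=2me^{2mT},\qquad c(t)=\tfrac a2e^{-M_1t},$$
and let $m_j(t)=\int g\jb v^j\d v$. From $g-f\leq c\jb v^2g$ we get $L(g-f)\leq c\jb vm_3\leq c\,\phi\,m_4$. As long as $m_4\leq M_1$, inequality \eqref{eqg} thus gives
$$\partial_tg\leq\Q_+(g,g)-\Q_-(g,g).$$
It follows that $m_2\leq m$. Since $\jb{v'}^4+\jb{v_*'}^4-\jb v^4-\jb{v_*}^4\leq2\jb v^2\jb{v_*}^2$, it also follows that $\dot m_4\leq2m_2m_3\leq2m\,m_4$. Hence $m_4\leq M_1/2$, and by continuity this holds on all of $[0,T']$. We obtain the required bound with $b=c(T)$.

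\subsection{Inhomogeneous data}
Here we use a comparison argument, in the spirit of \cite{GPV}. It rests on the following pointwise estimate.

\begin{lem}\label{lem:barrier}
Let $d=3$, $\rho>0$ and $0\leq g\leq A\jb v^{-4-\rho}$. Then
$$\Q_+(g,g)(v)\leq8\cdot4^\rho A\,\jb v^{-4-\rho}L(g)(v).$$
\end{lem}

\begin{proof}
We may take $A=1$. With $x=v'-v$ and $y=v_*'-v$, Carleman's representation reads
$$\Q_+(g,g)(v)=\frac1\pi\iint g(v+x)g(v+y)\,\delta(x\cdot y)\,\d x\d y .$$
Let $\psi(y)=\jb{v+y}^2/|y|^2$ and $P_x=\{y\perp x:\ \psi(y)\geq\psi(x)\}$. By symmetry,
\begin{equation}\label{carl}
\Q_+(g,g)(v)\leq\frac2\pi\int\frac{g(v+x)}{|x|}\int_{P_x}\jb{v+y}^{-4-\rho}\,\d y\,\d x .
\end{equation}
On $P_x$ we have $\jb{v+y}\geq\jb v/4$. Otherwise $|y|>3\jb{v+y}$, so $\psi(y)<1/9$. At the same time $\jb{v+x}^2\geq\jb v^2-\jb{v+y}^2\geq\jb v^2/4$, so $|x|\leq3\jb{v+x}$ and $\psi(x)\geq1/9$, a contradiction.

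In the plane $x^\perp$, set $y=\zeta/|\zeta|^2$. Then $\psi=\jb v^2|\zeta|^2+2v\cdot\zeta+1$ and $\jb{v+y}^{-4}\d y=\psi^{-2}\d\zeta$. The minimum $\psi_0$ of $\psi$ on this plane is at least $(v\cdot x)^2/(|x|^2\jb v^2)$. Therefore
$$\int_{P_x}\frac{\d y}{\jb{v+y}^{4}}=\frac{\pi}{\jb v^2\max(\psi(x),\psi_0)}\leq\frac{\pi|x|^2}{\max\big(\jb v\jb{v+x},|v\cdot x|\big)^2}\leq\frac{4\pi|x|^2}{\jb v^4},$$
because $\jb v^2\leq\jb v\jb{v+x}+|v\cdot x|$. Inserting both bounds into \eqref{carl} gives the result.
\end{proof}

Assume (H2). Since $8\beta<1$, we can choose $\rho\in(0,1)$ and $\vartheta\in[1/2,1)$ such that $8(4e)^\rho\beta\leq\vartheta$. Let $c(t)=c_0(1-t/(2T))$, with $c_0\leq\min(a/2,\rho/4)$ to be fixed, and let $N\geq c_0^{-1/2}$. Set
$$u=\jb v^{4+\rho}g,\qquad A(t)=\sup_{s\leq t}\|u(s)\|_{L^\infty},\qquad A_0=\big\|\jb v^5f_0e^{a\jb v^2/2}\big\|_{L^\infty}.$$
Where $c_0\jb{v_*}^2\leq\rho$, we have $g(v_*)\leq e^\rho f(v_*)$. Elsewhere we use $g(v_*)\leq A\jb{v_*}^{-4-\rho}$. This gives
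$$L(g)\leq e^\rho L(f)+CAc_0^{\rho/2}\big(1+c_0^{1/2}\jb v\big)\leq e^\rho L(f)+2CAc_0^{\rho/2}(1+c_0\phi).$$
Let $\Sigma=L(f)+c_0\phi/(2T)$. By \eqref{eqg} and Lemma \ref{lem:barrier},
$$\partial_tu+v\cdot\nabla_xu+\Sigma u\leq\vartheta A\,L(f)+C_1A^2c_0^{\rho/2}(1+c_0\phi),$$
where $C_1$ depends only on $\rho$.

Let $A_1=4A_0/(1-\vartheta)$, and fix $c_0$ so small that $C_1A_1c_0^{\rho/2}\leq(1-\vartheta)/(2T)$. As long as $A\leq A_1$, the right-hand side is at most $\vartheta A\Sigma+(1-\vartheta)A/(2T)$. Integration along characteristics yields
$$A(t)\leq A_0+\vartheta A(t)+\tfrac12(1-\vartheta)A(t),$$
that is, $A(t)\leq A_1/2$. By continuity this holds on all of $[0,T']$, and we obtain the required bound with $b=c_0/2$.

\subsection{End of the proof of Theorem \ref{theo:main}}
By uniqueness, we now have a global solution $f$. We claim that $\|f(t)\|_{L^1}\to0$ as $t\to\infty$.

Since $\frac{\d}{\d t}\int f=-\alpha\int\Q_-(f,f)$, both $\Q_\pm(f,f)$ are integrable on $(0,\infty)\times\Omega$. So $f(t,x+tv,v)$ converges in $L^1$ to some $h\geq0$. Let $h_R=\min(h,R)\mathbf 1_{|v|\leq R}$. Then $\min(f(t,x+tv,v),h_R)\to h_R$ in $L^1$, whence
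$$\int_\Omega\Q_-(f,f)(t)\geq\iiint|v-v_*|\,h_R(x-tv,v)\,h_R(x-tv_*,v_*)\,\d x\d v\d v_*-o(1).$$
Average over $t\in[0,T]$, expand in Fourier series in $x$, and let $T\to\infty$. The left-hand side tends to zero. On the right only the zero mode survives, since $\xi\cdot(v-v_*)\neq0$ almost everywhere for $\xi\in\Z^d\setminus\{0\}$. Thus $\iint|v-v_*|\bar h_R(v)\bar h_R(v_*)\,\d v\d v_*=0$, where $\bar h_R=\int h_R\,\d x$. Hence $h=0$, which proves the claim.

The norm $\|f_p^\e(t)\|_{L^1}$ is nonincreasing in $t$, because particles are never created. By part (i),
$$\limsup_{\e\to0}\ \sup_{t\geq0}\|f_p^\e(t)-f(t)^{\otimes p}\|_{L^1}\leq2\|f(T)\|_{L^1}^p$$
for every $T$. Letting $T\to\infty$ completes the proof. \qed

\section{Conclusion and perspectives}

For $\alpha>1/2$, the homogeneous equation of \cite{BL1} is now justified from hard-sphere dynamics over the whole life of the gas. Three questions are not settled by our proof.

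\subsection{Small annihilation probabilities}
We do not prove validity for $0<\alpha\leq1/2$, and in particular not in the small-$\alpha$ regime of \cite{BL2,ABL}. Theorem \ref{theo:crit} reduces this problem to the single property $\eta_k\to0$. When $2\beta\geq1$, the coins alone no longer prevent a few collisions of large depth from spreading to a positive fraction of the gas. Geometric information of the kind developed in \cite{DHM1} then seems necessary.

\subsection{Rates of convergence}
Lemma \ref{lem:geo}(b) and Proposition \ref{prop:conv} are qualitative, so we obtain no rate in $\e$. A rate would be needed to follow the algebraic decay of the density up to times which diverge explicitly as $\e\to0$.

\subsection{Inhomogeneous data}
The value $7/8$ comes only from the constant in Lemma \ref{lem:barrier}, and we do not claim that it is optimal. Any global bound of the form \eqref{reg} for a smaller $\alpha>1/2$ extends Theorem \ref{theo:main}(ii) to that value.

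\appendix
\section{A bilinear estimate and the local Cauchy problem}\label{app}

We use the classical device of a Gaussian weight which deteriorates in time \cite{Uk}. Fix $b,\lambda>0$ and an interval $I=[t_0,t_1]$ of length at most $b/(2\lambda)$. Let $b(t)=b-\lambda(t-t_0)$. For $q\in\{1,\infty\}$, set
$$h_g(v)=\operatorname*{ess\,sup}_{(t,x)\in I\times\T^d}|g(t,x,v)|\,e^{b(t)\jb v^2},\qquad\|g\|_q=\|h_g\|_{L^q(\R^d)},$$
and define
$$\B_\pm(g_1,g_2)(t,x,v)=\int_{t_0}^t\Q_\pm(g_1,g_2)(s,x-(t-s)v,v)\,\d s .$$

\begin{lem}\label{lem:bil}
One has $\|\B_\pm(g_1,g_2)\|_q\leq C_b\lambda^{-1}\|g_1\|_q\|g_2\|_q$, where $C_b$ depends only on $b$ and $d$.
\end{lem}

\begin{proof}
Let $E=\jb v^2+\jb{v_*}^2=\jb{v'}^2+\jb{v'_*}^2$, so that $E\geq|v-v_*|$. Then
$$\int_{t_0}^te^{b(t)\jb v^2-b(s)E}\,\d s=e^{-b(t)\jb{v_*}^2}\int_{t_0}^te^{-\lambda(t-s)E}\,\d s\leq\frac{e^{-b\jb{v_*}^2/2}}{\lambda|v-v_*|}.$$
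It follows that
$$h_{\B_+(g_1,g_2)}(v)\leq\frac1\lambda\iint\frac{((v_*-v)\cdot\omega)_+}{\kappa_d|v-v_*|}\,h_{g_1}(v')h_{g_2}(v'_*)\,e^{-b\jb{v_*}^2/2}\,\d v_*\d\omega .$$
The case $q=\infty$ is immediate. The case $q=1$ follows from the change of variables $(v,v_*,\omega)\mapsto(v',v_*',-\omega)$. The estimate for $\B_-$ is the same, without primes.
\end{proof}

\begin{lem}\label{lem:local}
Let $f_0\geq0$ and $\|\sup_xf_0\,e^{b\jb v^2}\|_{L^q}\leq M$. For some $\lambda$ depending only on $b$, $M$ and $d$, equation \eqref{mild} has a nonnegative solution on $[0,b/(2\lambda)]$ with $\|f\|_q\leq2M$. This solution is regular, and it is independent of $x$ if $f_0$ is.
\end{lem}

\begin{proof}
For $g\geq0$, let $\Phi(g)$ be the right-hand side of \eqref{mild} with $g$ in place of $f$. Let $\Psi(g)=f_0(x-tv,v)+\B_+(g,g)$. Then $0\leq\Phi(g)\leq\Psi(g)$, and
$$|\Phi(g)-\Phi(\tilde g)|\leq\B_+(|g-\tilde g|,g)+\B_+(\tilde g,|g-\tilde g|)+\B_-(\Psi(g),|g-\tilde g|).$$
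By Lemma \ref{lem:bil} with $\lambda=12C_bM$, the map $\Phi$ is a contraction of $\{g\geq0:\|g\|_q\leq2M\}$. It preserves independence of $x$.
\end{proof}

\end{document}
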